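\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\O{\mathcal{O}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\kod{\overline{\kappa}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Nochka's bound and big divisors]{Nochka's bound and the degeneracy of integral points in the complement of big divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $q>m$ effective divisors of Iitaka dimension at least $\kappa\geq 1$ on a normal projective variety, no $m+1$ of which meet. We prove that if $q>2m-\kappa+1$, then their complement dominates a variety of positive logarithmic Kodaira dimension. This is Nochka's bound for hyperplanes, and it is optimal for all $m\geq\kappa$. Nothing is assumed about the singularities, nefness or numerical proportionality of the divisors. If $\kappa\geq2$ and $q\geq 2m$, the complement dominates a variety of log general type. Granting Vojta's conjecture, proofs of which were recently announced, the first result gives a sharp form of Levin's Main Siegel-type Conjecture in the sense of moving targets, and the second extends Autissier's theorem on $2n$ ample divisors to big divisors. The main step shows that regular functions on any log Calabi--Yau variety share poles as characters of a torus do.
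\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, removing three points from a projective curve leaves only finitely many integral points. Since Corvaja and Zannier \cite{CZ02} derived this from the subspace theorem, much work has gone into the corresponding question in higher dimension: how many divisors must be removed, and how positive must they be?

Let $X$ be a projective variety over a number field $k$ and $D$ an effective Cartier divisor on $X$. Following Heier and Levin \cite{HL}, we call $X\setminus D$ \emph{arithmetically quasi-hyperbolic} if a single proper closed subset of $X$ contains all but finitely many elements of each set of $(D,S)$-integral points, whatever the number field and the finite set of places $S$. Levin \cite{Lev09} conjectured that this holds when $D$ is a sum of $\dim X+2$ ample divisors in general position. The subspace theorem has yielded the following.

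\begin{theorem}[{\cite[Th\'eor\`eme 1.3, Remarque 2.3]{Aut11}}]
\label{Autissier}
On a Cohen--Macaulay projective variety of dimension $n\geq 2$ over a number field, the complement of $q\geq 2n$ effective ample Cartier divisors in general position is arithmetically quasi-hyperbolic.
\end{theorem}

Heier and Levin \cite{HL} replaced ampleness by nefness, with bounds depending on the number of generators of a cone containing the divisors. Levin had also proposed a bound in which positivity is measured only by the Iitaka dimension $\kappa(D_i)$.

\begin{conjecture}[{Main Siegel-type Conjecture, \cite{Lev09}}]
\label{LevConj}
Let $D_1,\ldots,D_q$ be effective Cartier divisors on a projective variety over a number field, no $m+1$ of which meet. Suppose that $\kappa(D_i)\geq\kappa\geq 1$ for all $i$, and let $D=\sum_i D_i$. If $q>m+m/\kappa$, then no set of $(D,S)$-integral points is Zariski dense.
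\end{conjecture}

A different constant governs hyperplanes. For hyperplanes in $\PP^n$, no $m+1$ of which meet, the defect relation of Nochka \cite{Noc83} and its arithmetic counterpart \cite{RW91} have the bound $2m-n+1$. See \cite{NC26} for a recent extension to ample divisors on projective varieties. Inequalities of this type compare every divisor with one ample class, which is wasteful when the divisors are far from proportional. Nevertheless, once arbitrary divisors are allowed, a torus can be the complement of $2m-\kappa+1$ of them (Example \ref{Gale}). So the constant in Conjecture \ref{LevConj} has to be raised at least to Nochka's.

The natural tool for such questions is the following conjecture, which we state with an exceptional set independent of the field.

\begin{conjecture}[{Vojta, cf.\ \cite[Conjecture 3.4.3]{Voj87}}]
\label{Vojta}
Let $Y$ be a non-singular projective variety over a number field $k$, let $\Delta$ be a simple normal crossings divisor and $A$ an ample divisor on $Y$, and let $\epsilon>0$. There is a proper closed subset $Z\subset Y$ such that for every number field $k'\supset k$ and every finite set $S$ of places of $k'$,
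\[
m_{\Delta,S}(P)+h_{K_Y}(P)\leq \epsilon h_A(P)+O(1),\qquad P\in Y(k')\setminus Z.
\]
\end{conjecture}

Proofs of Vojta's conjecture were announced in December 2026 by Alp\"oge with a collaborator and by OpenAI \cite{OAI26}; see the account in \cite{GHXa}. We keep it as an explicit hypothesis wherever it is used.

Vojta's inequality does not by itself say how many divisors are needed. For that, one has to bound the logarithmic Kodaira dimension $\kod$ of the complement from below. If $D$ has normal crossings, this can be done with Mori's bound on lengths of extremal rays, as Levin observed for ample divisors, or with Koll\'ar's bound on the number of components of a log canonical boundary \cite[Theorem 18.22]{Kol92}. Under the hypotheses of Conjecture \ref{LevConj} neither applies. After resolving singularities, the strict transforms of the $D_i$ lose their positivity, while their total transforms share components.

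Our main result, which is unconditional, shows that Nochka's constant is the exact threshold.

\begin{theorem}
\label{mthm}
Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field of characteristic zero. Let $D_1,\ldots,D_q$, $q>m$, be effective Cartier divisors on $X$, no $m+1$ of which meet. Suppose that $\kappa(D_i)\geq\kappa\geq1$ for all $i$, and let $D=\sum_iD_i$.
\begin{enumerate}
\item[(a)] If
\[
q\geq 2m-\kappa+2,
\]
then there is a dominant morphism from $X\setminus D$ to an affine variety $V$ with
\[
\kod(V)\geq\min\{\kappa,\ q-(2m-\kappa+1)\}\geq 1.
\]
\item[(b)] If $\kappa\geq 2$ and $q\geq 2m$, or if $q\geq 2m+1$, then there is a dominant morphism from $X\setminus D$ to a positive-dimensional affine variety $V$ of log general type.
\end{enumerate}
If $\kappa=n$, that is, if the $D_i$ are big, then these morphisms can be taken generically finite, and so $\kod(X\setminus D)\geq\kod(V)$.
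\end{theorem}

For instance, the complement of $q\geq n+2$ big divisors, no $n+1$ of which meet, has logarithmic Kodaira dimension at least $\min\{n,q-n-1\}$. For $n\geq2$ it is of log general type once $q\geq 2n$. The arithmetic consequences are as follows.

\begin{theorem}
\label{mthm2}
Assume Conjecture \ref{Vojta}. Let $X$ and $D_1,\ldots,D_q$ be as in Theorem \ref{mthm} and defined over a number field, and let $A$ be an ample divisor on $X$.
\begin{enumerate}
\item[(a)] Suppose that $q\geq 2m-\kappa+2$. Then there is a rational map $\varphi\colon X\dashrightarrow\PP^N$, with image of dimension at least $\min\{\kappa,q-(2m-\kappa+1)\}$, having the following property. For every $\epsilon>0$ there is a proper closed subset $Z\subset X$ such that
\[
h(\varphi(P))\leq\epsilon h_A(P)+O(1)
\]
for the points $P\notin Z$ of any set of $(D,S)$-integral points over any number field.
\item[(b)] Suppose that $\kappa\geq2$ and $q\geq 2m$, or that $q\geq 2m+1$. Then no set of $(D,S)$-integral points is Zariski dense. If moreover $\kappa=n$, then $X\setminus D$ is arithmetically quasi-hyperbolic.
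\end{enumerate}
\end{theorem}

Part (a) places each integral point on a fibre of $\varphi$, which is a proper subvariety of bounded degree whose height is negligible compared with that of the point. This is degeneracy as it is understood in the theory of moving targets \cite{RV97}. Part (b) removes from Theorem \ref{Autissier} the ampleness, the Cohen--Macaulay condition, and all of general position except that no $n+1$ divisors meet.

By Example \ref{Gale}, the bound on $q$ in part (a) of both theorems is optimal for all $m\geq\kappa$, and the bounds in part (b) are optimal for $\kappa\leq2$. We do not determine the threshold for Zariski non-density when $\kappa\geq3$. Positive logarithmic Kodaira dimension alone does not imply non-density (Example \ref{dense}).

Most of the paper is devoted to Theorem \ref{mthm}(a), whose essential case concerns log Calabi--Yau varieties. On a torus the argument is linear algebra: characters whose exponents lie in an open half-space have a common pole, at one end of a one-parameter subgroup. A log Calabi--Yau variety looks like a torus only near a stratum of its boundary, and the direction in which we wish to move will usually lead away from that stratum. We show that one can always continue. The minimal model program provides, on each stratum, curves that meet at most two boundary divisors of a suitable model. These curves turn any direction in which the orders of all the given functions increase into one in which they all decrease. A piecewise linear minimax argument then produces the common pole.

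The concavity of orders of regular functions on the dual complex is familiar from the work of Gross, Hacking and Keel \cite{GHK15} and of Keel and Yu \cite{KY23}, although we need neither a maximal boundary nor an open torus. Passing to a Mori fibre space in order to count boundary components is a standard device; compare \cite{Kol92,BMSZ18}.

The analogue of Theorem \ref{mthm2} for entire curves follows in the same way from the conjectural second main theorem, which Guo, Hou and Xie \cite{GHXb} recently obtained for surfaces. We prove nothing unconditional about entire curves in higher dimension.

\section{Proof of Theorem \ref{mthm}(a)}

In this section $k$ is an algebraically closed field of characteristic zero. We use the terminology of \cite{KM98,Kol13}. Boundaries are effective $\QQ$-divisors, and an \emph{lc place} is a divisorial valuation of log discrepancy zero. Valuations are trivial on $k$ and may have any rank. An algebra of rational functions \emph{has a pole} at a valuation $v$ if it is not contained in the valuation ring of $v$.

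We deduce the theorem from two propositions. The first is the heart of the matter.

\begin{proposition}
\label{keyprop}
Let $(Y,\Delta)$ be a projective log canonical pair with $K_Y+\Delta\equiv0$. Let $R_1,\ldots,R_q$ be $k$-subalgebras of $\O(Y\setminus\lfloor\Delta\rfloor)$, each of transcendence degree at least $\kappa\geq1$. Then there is a valuation at which at least
\[
\min\Big\{q,\ \frac{q+\kappa-1}{2}\Big\}
\]
of the $R_i$ have a pole.
\end{proposition}

\begin{proposition}
\label{affine}
Let $V$ be a positive-dimensional affine variety that is not of log general type, and let $K=k(V)$.
\begin{enumerate}
\item[(a)] If $\kod(V)\geq0$, then $V$ is birational to a fibration over a base of dimension $\kod(V)$ whose geometric generic fibre is a projective log canonical pair $(Y,\Delta)$, with $K_Y+\Delta\equiv0$ and $\O(V)\subset\O(Y\setminus\lfloor\Delta\rfloor)$.
\item[(b)] If $\kod(V)=-\infty$, then there are a field $k\subset K_0\subsetneq K$ and a valuation $v$ of $K$, trivial on $K_0$, such that $v(f)<0$ for all $f\in\O(V)\setminus K_0$.
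\item[(c)] In every case, either the conclusion of \textup{(b)} holds, or $K=K_0(t)$ with $t$ transcendental over $K_0\supset k$ and $\O(V)\subset K_0[t,t^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mthm}(a)]
For each $i$, let $R_i\subset\O(X\setminus D_i)$ be the algebra generated by $\kappa$ algebraically independent functions. For $I\subset\{1,\ldots,q\}$, let $\mu(I)$ be the largest number of algebras $R_i$, $i\in I$, having a pole at one valuation. Since valuations extend to field extensions, $\mu(I)$ can be computed in any field containing these algebras. If $R_i$ has a pole at a valuation of $k(X)$, then the centre of that valuation lies on $D_i$. Hence
\begin{equation}
\label{depth}
\mu(I)\leq m.
\end{equation}

Suppose that a valuation $v$ is trivial on a subfield $K_0$, that $R_i\subset K_0$ for $i\in I_0\subset I$, and that $a$ of the algebras $R_i$, $i\in I$, have a pole at $v$. Take a valuation of $K_0$ realizing $\mu(I_0)$, extend it to the residue field of $v$, and compose it with $v$. This shows that
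\begin{equation}
\label{compose}
\mu(I)\geq a+\mu(I_0).
\end{equation}

For $I\neq\emptyset$, let $V_I$ be the spectrum of the algebra generated by the $R_i$, $i\in I$. There is a dominant morphism $X\setminus D\to V_I$. If $\kappa=n$ it is generically finite, and then $\kod(X\setminus D)\geq\kod(V_I)$ by \cite[Ch.~11]{Iit82}. Let $\delta$ be the maximum of $0$ and the numbers $\kod(V_I)$. If $\delta\geq\kappa$ there is nothing to prove, so assume that $\delta<\kappa$. We claim that for all $I$,
\begin{equation}
\label{claim}
\mu(I)\geq\min\Big\{|I|,\ \frac{|I|+\kappa-\delta-1}{2}\Big\}.
\end{equation}

We use induction on $|I|$, the case $I=\emptyset$ being trivial. If $\kod(V_I)\geq0$, take the geometric generic fibre in Proposition \ref{affine}(a). Its ground field has transcendence degree at most $\delta$ over $k$, so each $R_i$, $i\in I$, generates over that field an algebra of transcendence degree at least $\kappa-\delta$. Proposition \ref{keyprop} gives \eqref{claim}.

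If $\kod(V_I)=-\infty$, take $K_0$ and $v$ as in Proposition \ref{affine}(b), and let $I_0=\{i\in I: R_i\subset K_0\}$. Then $I_0\neq I$, because the $R_i$ generate $k(V_I)$. By \eqref{compose}, $\mu(I)\geq|I\setminus I_0|+\mu(I_0)$, and \eqref{claim} for $I$ follows from \eqref{claim} for $I_0$.

Now take $I=\{1,\ldots,q\}$. As $q>m$, \eqref{depth} and \eqref{claim} give $2m\geq q+\kappa-\delta-1$. Thus $\delta\geq q-(2m-\kappa+1)\geq1$, and some $V_I$ has $\kod(V_I)=\delta$.
\end{proof}

We turn to the two propositions. Recall from \cite[Theorems 4.16 and 4.19]{Kol13} the following facts about a dlt pair $(Y,\Delta)$. Its lc centres, which we call \emph{strata}, are the irreducible components of intersections of components of $\lfloor\Delta\rfloor$. We count $Y$ itself as a stratum. The pair has simple normal crossings at the generic point of each stratum $W$. Adjunction makes $W$ into a dlt pair $(W,\Delta_W)$ with $K_W+\Delta_W\sim_\QQ(K_Y+\Delta)|_W$, whose strata are the strata of $Y$ contained in $W$.

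The first lemma records the usual dlt modification in the form that we need.

\begin{lemma}
\label{dlt}
Let $(Y,\Delta)$ be a quasi-projective log canonical pair. Fix finitely many lc places and finitely many non-zero rational functions $f$. There is a projective birational crepant morphism $(Y',\Delta')\to(Y,\Delta)$ from a $\QQ$-factorial dlt pair such that:
\begin{enumerate}
\item[(a)] every exceptional divisor is an lc place, and the given lc places are divisors on $Y'$;
\item[(b)] any component of $\divi(f)$ containing a stratum is a component of $\lfloor\Delta'\rfloor$;
\item[(c)] if $(Y,\Delta)$ is dlt and $x$ is a monomial valuation with $\QQ$-linearly independent positive weights at the generic point of a minimal stratum $W$, then the centre of $x$ on $Y'$ is a minimal stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon\tilde Y\to Y$ be a log resolution of $\Delta$ and the divisors $\divi(f)$ on which the given places appear. Let $\Gamma$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Then $K_{\tilde Y}+\Gamma=\pi^*(K_Y+\Delta)+N$, where $N\geq0$ is supported exactly on the exceptional divisors that are not lc places. A $(K_{\tilde Y}+\Gamma)$-MMP over $Y$ with scaling terminates and contracts $N$ \cite[Theorem 1.8]{Bir12}. Let $Y'$ be its output. Each step is an isomorphism outside the support of $N$, which gives (a).

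The centre on $\tilde Y$ of any lc place is a component of an intersection of divisors that are lc places. By the normal crossings condition it lies neither in $\Supp N$ nor in any other component of $\divi(f)$. So $\tilde Y\dashrightarrow Y'$ is an isomorphism at its generic point, and (b) follows.

For (c), let $t_1,\ldots,t_s$ be local equations of the boundary components through $W$. The residue field of $x$ is $k(W)$, so its centre $\xi$ on $\tilde Y$ has codimension $s$. At $\xi$, each $t_j$ is a unit times a monomial in local equations $z_l$ of the at most $s$ components of the normal crossings divisor through $\xi$. Since the $x(t_j)$ are independent, there are exactly $s$ such components and the matrix of exponents is non-singular. Let $w_1,w_2,\ldots$ lift a transcendence basis of $k(W)$. Then the local generator $\bigwedge d\log t_j\wedge\bigwedge dw_i$ of $K_Y+\Delta$ pulls back to a unit multiple of $\bigwedge d\log z_l\wedge\bigwedge dw_i$. Hence the $s$ components are lc places, and the centre of $x$ on $Y'$ is a stratum of dimension $\dim W$ lying over $W$. A smaller stratum inside it would map to an lc centre properly contained in $W$, which is impossible.
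\end{proof}

By a \emph{Calabi--Yau fibration} we mean a log canonical pair $(Y,\Delta)$ with a projective surjective morphism $Y\to Z$ of normal quasi-projective varieties, having connected fibres of positive dimension, such that $K_Y+\Delta$ is numerically trivial over $Z$. We shrink $Z$ freely, and call a prime divisor \emph{horizontal} if it dominates $Z$. A \emph{refinement} is a Calabi--Yau fibration $(Y',\Delta')\to Z'$, with $k(Y')=k(Y)$ and $k(Z')\supset k(Z)$, satisfying two conditions:
\begin{itemize}
\item divisorial valuations trivial on $k(Z')$ have the same log discrepancy for both pairs;
\item every horizontal prime divisor on $Y'$ is a divisor on $Y$ or an lc place.
\end{itemize}
A refinement of a refinement is again a refinement.

\begin{lemma}
\label{ends}
Let $(Y,\Delta)\to Z$ be a Calabi--Yau fibration.
\begin{enumerate}
\item[(a)] Let $E$ be a horizontal component of $\Delta$. There is a refinement on which $E$ is a horizontal divisor and $\lfloor\Delta'\rfloor$ has at most one horizontal component different from $E$.
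\item[(b)] There is a refinement such that either $\lfloor\Delta'\rfloor$ has at most one horizontal component, or the generic fibre is $\PP^1$ with boundary $\{0,\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two operations.

First, let $E$ be a horizontal component of $\Delta$. By Lemma \ref{dlt} we may assume that $(Y,\Delta)$ is $\QQ$-factorial and dlt. For small $\epsilon>0$, the divisor $K_Y+\Delta-\epsilon E\equiv_Z-\epsilon E$ is not pseudoeffective over $Z$. By \cite[Corollary 1.3.3]{BCHM10}, an MMP for it over $Z$ with ample scaling ends in a Mori fibre space. All steps are crepant for $K_Y+\Delta$. The divisor $E$ is positive on each contracted ray, so it is never contracted and is relatively ample at the end. We obtain a refinement which is a $\QQ$-factorial Mori fibre space with $E$ horizontal, and the relative dimension has not increased.

Second, suppose that $Y\to Z$ is such a Mori fibre space, of relative dimension $d\geq2$, and that $B_1\neq B_2$ are horizontal components of $\lfloor\Delta\rfloor$. As the relative Picard number is one, after shrinking $Z$ there is a rational function $\phi$ with $\divi(\phi)=a_1B_1-a_2B_2$, where $a_1B_1$ and $a_2B_2$ are effective Cartier divisors. Let $Y'$ be the normalization of the graph of $\phi$ in $Y\times\PP^1$, and let $Y'\to Z'$ be the Stein factorization of $Y'\to Z\times\PP^1$.

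The fibres of $Y'\to Y$ have dimension at most one. So each exceptional divisor dominates a component of $B_1\cap B_2$, and these components have codimension two. By the classification of log canonical surface germs with two boundary branches (\cite[Theorem 4.15]{KM98}, \cite[\S3.3]{Kol13}), the pair $(Y,\Delta)$ is, transversally to a general point of such a component, a cyclic quotient of the plane with its two axes. In particular, no other component of $\Delta$ contains a component of $B_1\cap B_2$. The ideal being blown up is monomial there, so the exceptional divisors are lc places. Hence $Y'\to Z'$ is a refinement of relative dimension $d-1$.

Any horizontal component $E\neq B_1,B_2$ of $\Delta$ stays horizontal under this operation. Indeed, on the generic fibre $E$ meets the ample divisor $B_1$ in codimension two, and by what we just saw it does so outside $B_2$. Thus $\phi|_E$ is non-zero and has a zero on the generic fibre, so it is transcendental over $k(Z)$.

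If instead $d=1$, the generic fibre has genus zero and $\Delta$ has degree two on it. If $\lfloor\Delta\rfloor$ has two horizontal components, they are therefore rational points, and $\Delta$ has no other horizontal component.

For (a), take a refinement of least relative dimension among those on which $E$ is horizontal, and apply the first operation. The preceding paragraphs rule out two further horizontal components of $\lfloor\Delta'\rfloor$. For (b), take a refinement of least relative dimension. If its boundary has a horizontal component, apply the first operation. Then two horizontal components of $\lfloor\Delta'\rfloor$ can occur only for $d=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
Resolve a projective closure of $V$ to obtain a non-singular variety $Y$ on which the pull-back $H$ of the hyperplane at infinity has simple normal crossings support $\Delta$. By definition, $\kod(V)=\kappa(K_Y+\Delta)$. The divisor $H$ is big and base point free. For general $H'\in|H|$ and small rational $\epsilon>0$, the boundary $\Delta-\epsilon H+\epsilon H'\sim_\QQ\Delta$ is klt and big. By \cite{BCHM10}, a $(K_Y+\Delta)$-MMP with scaling ends in a good minimal model or in a Mori fibre space. Replace $(Y,\Delta)$ by its output, which is dlt. No divisor has been extracted, so every polar divisor of a function in $\O(V)$ is a component of the reduced divisor $\Delta$.

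If $\kod(V)\geq0$, the morphism defined by the semiample divisor $K_Y+\Delta$ is a Calabi--Yau fibration over a base of dimension $\kod(V)$. This proves (a).

If $\kod(V)=-\infty$, we have a Mori fibre space $Y\to Z$. Add to $\Delta$ a general relatively ample $\QQ$-divisor with coefficients less than one, so as to obtain a Calabi--Yau fibration. Apply Lemma \ref{ends}(a) to a horizontal component $E$ of the added divisor. On the resulting refinement, $\lfloor\Delta'\rfloor$ has at most one horizontal component.

On any refinement of either fibration, the horizontal polar divisors of $f\in\O(V)$ lie in $\lfloor\Delta'\rfloor$. Moreover, $f$ has such a polar divisor unless it belongs to $K_0=k(Z')$. Since $\O(V)\not\subset K_0$, this proves (b), with $v$ the order along the horizontal component. If $\kod(V)\geq0$, the same observation and Lemma \ref{ends}(b) prove (c).
\end{proof}

For the next two lemmas, let $(Y,\Delta)$ be a projective $\QQ$-factorial dlt pair with $K_Y+\Delta\equiv0$, and let $B_j$, $j\in J$, be the components of $\lfloor\Delta\rfloor$. Let $f_1,\ldots,f_p$ be rational functions with
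\begin{equation}
\label{divf}
\divi(f_i)=G_i+\sum_{j\in J}n_{ij}B_j,
\end{equation}
where $G_i$ is effective and contains no stratum. Define a linear map
\[
F=(F_1,\ldots,F_p)\colon\RR^J\to\RR^p,\qquad F_i(y)=\sum_jn_{ij}y_j.
\]
Inequalities between vectors, strict or not, are meant in every coordinate. For a stratum $W$, let $J_W=\{j:W\subset B_j\}$, and let $L_W\subset\RR^J$ be the subspace of vectors supported on $J_W$. For strata $W'\subset W$, put
\[
\sigma(W,W')=\{y\in L_{W'}: y_j\geq0\text{ for all }j\notin J_W\},\qquad \Sigma_W=\bigcup_{W'\subset W}\sigma(W,W').
\]
Note that $\Sigma_W$ is invariant under translation by $L_W$. A point $y\in\sigma(Y,W')$ defines a monomial valuation, with weights $y_j$, at the generic point of $W'$. Its value on $f_i$ is $F_i(y)$.

\begin{lemma}
\label{reflect}
Let $W$ be a stratum. If $F(y)>0$ for some $y\in\Sigma_W$, then $F(y')<0$ for some $y'\in\Sigma_W$.
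\end{lemma}

\begin{proof}
We may assume that $y$ is rational. Write $y=\ell+e$, where $\ell\in L_W$ and $e\geq0$ is supported outside $J_W$. If $e=0$, take $y'=-y$. Otherwise, after rescaling $y$, the weights $e$ define an lc place $E$ of $(W,\Delta_W)$ with $\ord_E(B_j|_W)=e_j$ for $j\notin J_W$.

Extract $E$ by Lemma \ref{dlt}, and apply Lemma \ref{ends}(a) to the morphism to a point. We obtain a birational model $\tilde W$ of $W$ with a fibration, whose horizontal lc places are $E$ and at most one other divisor $E'$. Every other horizontal prime divisor is a divisor on $W$. Let $e'$ be the vector supported outside $J_W$ with $e'_j=\ord_{E'}(B_j|_W)$, or let $e'=0$ if there is no $E'$. The centre of $E'$ is a stratum, so $e'\in\Sigma_W$.

Let $\tilde C$ be a general complete intersection curve of very ample divisors in a general fibre. It avoids the singular locus of $\tilde W$ and the indeterminacy locus of $\tilde W\dashrightarrow W$. Let $C$ be its push-forward to $W$. For $j\notin J_W$, the components of $B_j\cap W$ are lc places of $(W,\Delta_W)$. So the only horizontal divisors that can occur in the pull-back of $B_j|_W$ are $E$ and $E'$. Therefore
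\[
(B_j\cdot C)_{j\in J}=\ell'+ce+c'e',
\]
where $\ell'\in L_W$, $c=E\cdot\tilde C>0$ and $c'\geq0$.

Since $G_i$ does not contain $W$ and $C$ is general, $G_i\cdot C\geq0$. Intersecting \eqref{divf} with $C$ gives $F(\ell'+ce+c'e')\leq0$. Hence $y'=\ell'-c\ell+c'e'$ lies in $\Sigma_W$ and satisfies $F(y')\leq-cF(y)<0$.
\end{proof}

Call a stratum $W$ \emph{good} if $F(u)<0$ for some $u\in L_W$. The coordinates of $u$ may be negative, so $u$ need not correspond to a valuation.

\begin{lemma}
\label{pole}
If some stratum is good, then there is a valuation $v$ with $v(f_i)<0$ for all $i$.
\end{lemma}

\begin{proof}
We prove, by induction on $\dim W$, that if a stratum $W$ contains a good stratum, then $F(y)<0$ for some $y\in\Sigma_W$. The lemma is the case $W=Y$.

Suppose that there is no such $y$. Let $W'\subset W$ be good, and take $u\in L_{W'}$ with $F(u)<0$. Choose $y_0\in L_{W'}$ with coordinates so large that $y_0$ and $y_0-u$ both lie in $\sigma(W,W')$. Let $\Gamma$ be the union of the cones $\sigma(W,W'')$ over all good strata $W''\subset W$, and consider
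\[
g(y)=\max_i\big(F_i(y)-F_i(y_0)\big).
\]
By assumption $\max_iF_i\geq0$ on $\Sigma_W$, so $g$ is bounded below on $\Gamma$. As $g$ is piecewise linear and $\Gamma$ is a finite union of polyhedral cones, $g$ attains its minimum on $\Gamma$. Say it does so at $y_1\in\sigma(W,W'')$, with $W''$ good.

We claim that $y_1\in L_W$. Otherwise, there is a stratum $W_1$ with $W''\subset W_1\subsetneq W$ such that $J_{W_1}$ is the union of $J_W$ and the support of $y_1$. By induction, there are a stratum $W_2\subset W_1$ and a point $z\in\sigma(W_1,W_2)$ with $F(z)<0$. In particular, $W_2$ is good. The coordinates of $y_1$ indexed by $J_{W_1}\setminus J_W$ are positive, so for small $\epsilon>0$ we have
\[
y_1+\epsilon z\in\sigma(W,W_2)\subset\Gamma.
\]
But $g(y_1+\epsilon z)<g(y_1)$, which proves the claim.

Since $g(y_1)\leq g(y_0)=0$, we have $F(y_1)\leq F(y_0)<F(y_0-u)$. By the claim, $y_0-u-y_1$ lies in $\Sigma_W$, and $F$ is positive at this point. Lemma \ref{reflect} now contradicts our assumption.
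\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
By Lemma \ref{dlt} we may assume that $(Y,\Delta)$ is dlt. Let $x$ be a monomial valuation with $\QQ$-linearly independent positive weights at the generic point of a minimal stratum. Call non-zero rational functions \emph{independent at $x$} if no Laurent monomial in them with a non-zero exponent vector has value $0$ and residue in $k$.

Each $R_i$ contains $\kappa$ functions independent at $x$. To see this, note that the rational rank of $x$ and the transcendence degree of its residue field add up to $\dim Y$. By Abhyankar's inequality for the extension of $k(Y)$ over the fraction field of $R_i$, the corresponding sum for that fraction field is at least $\kappa$. Hence the multiplicative group of the fraction field, taken modulo the elements of value $0$ with residue in $k$, has rank at least $\kappa$. This group is generated by $R_i\setminus\{0\}$. We may thus fix $f_{i,1},\ldots,f_{i,\kappa}\in R_i$ independent at $x$.

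Apply Lemma \ref{dlt} to these functions, and call the new pair $(Y,\Delta)$ again. Each $f=f_{i,l}$ now has a divisor of the form \eqref{divf}, with effective part $G_f$, and the centre of $x$ is a minimal stratum $W$. By minimality, $B_j\cap W=\emptyset$ for $j\notin J_W$. Put
\[
\nu(f)=(\ord_{B_j}f)_{j\in J_W}\in L_W.
\]
If $W$ is a point, let $u_0=0$. Otherwise, let $u_0=(B_j\cdot C)_{j\in J_W}$, where $C\subset W$ is a general complete intersection curve. Then $\langle u_0,\nu(f)\rangle=-G_f\cdot C$. In both cases
\[
\langle u_0,\nu(f)\rangle\leq0,\quad\text{with equality if and only if }G_f\cap W=\emptyset.
\]

Reindex so that equality holds for all of $f_{i,1},\ldots,f_{i,\kappa}$ exactly when $i\leq q'$. For $i>q'$, choose $f_i$ among the $f_{i,l}$ with $\langle u_0,\nu(f_i)\rangle<0$. For $i\leq q'$, the vectors $\nu(f_{i,1}),\ldots,\nu(f_{i,\kappa})$ are linearly independent. Indeed, an integral relation would give a monomial in the $f_{i,l}$ whose divisor is disjoint from $W$. This monomial would be a non-zero constant on the projective variety $W$, contrary to independence at $x$.

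Next we choose $f_i$ among the $f_{i,l}$ for $i\leq q'$, together with $u_1\in L_W$, so that $\langle u_1,\nu(f_i)\rangle<0$ for at least $\min\{q',(q'+\kappa-1)/2\}$ of these indices. If $q'\leq\kappa$, we can take the $\nu(f_i)$ linearly independent and $u_1$ negative on all of them.

If $q'>\kappa$, take $\nu(f_1),\ldots,\nu(f_{\kappa-1})$ linearly independent, with span $M$, and take $\nu(f_i)\notin M$ for $\kappa\leq i\leq q'$. A general vector in $M^\perp$ pairs non-trivially with each of the latter vectors. After a possible change of sign, it is negative on at least half of them. A small perturbation $u_1$ of it is also negative on $\nu(f_1),\ldots,\nu(f_{\kappa-1})$. This gives at least
\[
\kappa-1+\frac{q'-\kappa+1}{2}=\frac{q'+\kappa-1}{2}
\]
indices.

For small $\epsilon>0$, the vector $u_0+\epsilon u_1$ is therefore negative on $\nu(f_i)$ for at least
\[
q-q'+\min\Big\{q',\frac{q'+\kappa-1}{2}\Big\}\geq\min\Big\{q,\frac{q+\kappa-1}{2}\Big\}
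\]
indices $i$. The stratum $W$ is good for the corresponding functions $f_i$, and Lemma \ref{pole} gives them a common pole.
\end{proof}

\section{Proof of Theorem \ref{mthm}(b) and Theorem \ref{mthm2}}

The second alternative in Proposition \ref{affine}(c) is handled by an averaging argument.

\begin{lemma}
\label{average}
Let $K_0$ be a finitely generated extension of an algebraically closed field $k$ of characteristic zero. Let $R_1,\ldots,R_q\subset K_0[t,t^{-1}]$, $q\geq1$, be $k$-subalgebras of transcendence degree at least two, none of them contained in $K_0$. Then more than $q/2$ of them have a pole at one valuation.
\end{lemma}

\begin{proof}
Suppose not. Each $R_i$ has a pole at $t=0$ or $t=\infty$. So $q=2p$, and after reindexing, $R_1,\ldots,R_p\subset K_0[t]$ and $R_{p+1},\ldots,R_{2p}\subset K_0[t^{-1}]$. For each $i$, choose a non-zero term $c_it^{e_i}$, with $e_i\neq0$, of some element of $R_i$.

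For a divisorial valuation $\beta$ of $K_0$ and $s\in\RR$, consider the Gauss valuation
\[
\sum_ec_et^e\longmapsto\min_e\,(\beta(c_e)+es).
\]
Put $b_i=\beta(c_i)/|e_i|$. Then $R_i$ has a pole at this valuation if $i\leq p$ and $s<-b_i$, or if $i>p$ and $s>b_i$. Let $N(s)$ be the number of indices satisfying one of these conditions. We have $N(s)\leq p$ by assumption, with equality for large $|s|$. Hence
\[
-\sum_ib_i=\int_{\RR}(N(s)-p)\,ds\leq0.
\]
Let $M$ be a positive common multiple of the $e_i$. As $\beta$ was arbitrary, $\prod_ic_i^{M/|e_i|}$ has no poles on a normal projective model of $K_0$, and so lies in $k^*$.

Now vary the term chosen in $R_1$, keeping the others fixed. We find that every non-zero term $ct^e$, $e>0$, of an element of $R_1$ satisfies
\begin{equation}
\label{terms}
(ct^e)^{e_1}\in k^*\,(c_1t^{e_1})^e.
\end{equation}
Let $f\in R_1\setminus K_0$ have constant term $c_0$ and lowest other term $ct^e$. The term of degree $e$ in $f^2$ is $2c_0ct^e$, so \eqref{terms} forces $c_0\in k$. Applying this to $f+g$, for $g\in R_1\cap K_0$, shows that $R_1\cap K_0=k$. Thus every element of $R_1$ is algebraic over $k(c_1t^{e_1})$, a contradiction.
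\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}(b)]
Keep the notation $R_i$, $V_I$ and $\mu(I)$ from the proof of part (a), and suppose that no $V_I$ is of log general type. Put $\eta=0$ if $\kappa=1$, and $\eta=1$ if $\kappa\geq2$. We show by induction on $|I|$ that
\begin{equation}
\label{claimb}
2\mu(I)\geq|I|+\eta\qquad\text{for }I\neq\emptyset.
\end{equation}
Together with \eqref{depth}, this gives $q\leq2m-\eta$, contrary to the hypothesis.

Apply Proposition \ref{affine}(c) to $V_I$, and let $I_0=\{i\in I:R_i\subset K_0\}$, a proper subset of $I$. In both alternatives, some valuation trivial on $K_0$ is a pole of at least half of the $R_i$ with $i\in I\setminus I_0$. If $I_0\neq\emptyset$, then \eqref{claimb} follows from \eqref{compose} and the inductive hypothesis. If $I_0=\emptyset$, only the case $\eta=1$ remains. In the first alternative $\mu(I)=|I|$, and in the second Lemma \ref{average} applies.
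\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
Let $\psi\colon X\setminus D\to V$ be the morphism given by the corresponding part of Theorem \ref{mthm}. Resolve a projective closure of $V$ to get a non-singular variety $Y$ on which the reduced preimage $\Delta$ of the hyperplane at infinity has simple normal crossings. Let $A_Y$ be ample on $Y$. After a finite extension, all of this is defined over the ground field.

The coordinates of $\psi$ are regular on $X\setminus D$, so they have bounded denominators on any set of $(D,S)$-integral points. Outside a fixed proper closed subset, such points $P$ therefore give a set of $(\Delta,S)$-integral points $Q=\psi(P)$ on $Y$, with $h_{A_Y}(Q)\leq Ch_A(P)+O(1)$ for a fixed constant $C$. Since $m_{\Delta,S}(Q)=h_\Delta(Q)+O(1)$, Conjecture \ref{Vojta} yields
\begin{equation}
\label{height}
h_{K_Y+\Delta}(Q)\leq\epsilon h_{A_Y}(Q)+O(1)
\end{equation}
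outside a proper closed subset of $Y$. Its preimage in $X$ is not dense, because $\psi$ is dominant.

For (a), choose $l$ such that $|l(K_Y+\Delta)|$ defines a map with image of dimension $\kod(V)$, and let $\varphi$ be the composite of $\psi$ with this map. Outside the base locus, $h(\varphi(P))\leq l\,h_{K_Y+\Delta}(Q)+O(1)$. Now apply \eqref{height} with $\epsilon/(lC)$ in place of $\epsilon$.

For (b), $K_Y+\Delta$ is big. Taking $\epsilon$ small in \eqref{height}, we see that $h_{A_Y}(Q)$ is bounded outside a fixed proper closed subset. By Northcott's theorem, the remaining points $P$ lie in finitely many fibres of $\psi$, and so are not Zariski dense. If $\kappa=n$, then $\psi$ is generically finite, and adding the closure of its positive-dimensional fibres to the exceptional set gives quasi-hyperbolicity.
\end{proof}

\section{Examples}

The first example establishes the optimality statements made in the introduction.

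\begin{example}
\label{Gale}
Let $m\geq n\geq1$ and $q=2m-n+1$. By a lemma of Gale \cite{Gal56}, there are vectors $w_1,\ldots,w_q\in\mathbb{Z}^n$ such that each non-zero $u\in\RR^n$ satisfies $\langle u,w_i\rangle>0$ for at least $(q-n+1)/2=q-m$ indices $i$. One may take $w_i=(-1)^i(1,i,\ldots,i^{n-1})$.

By compactness of the sphere, there is a non-singular projective toric variety $X$ whose fan is so fine that each cone, minus the origin, lies in at least $q-m$ of the open half-spaces $\langle\cdot,w_i\rangle>0$. Let $D_i$ be the sum of the toric divisors whose rays $u$ satisfy $\langle u,w_i\rangle\leq0$. Then every point of $X$ misses at least $q-m$ of the $D_i$, so no $m+1$ of them meet. All characters with exponent in a small open cone around $w_i$ are regular on $X\setminus D_i$, so $\kappa(D_i)=n$.

The complement $X\setminus D$ contains $\GG_m^n$, and so has a Zariski dense set of integral points over $\mathbb{Z}[1/2]$. The conclusion of Theorem \ref{mthm2}(a) also fails. Indeed, a non-constant rational map $\varphi$ depends on some coordinate, say $x_1$. On the curves $\GG_m\times\{a\}$, for a dense set of integral points $a$, we have $h(\varphi(P))\geq h(x_1)+O(1)$ and $h_A(P)=c\,h(x_1)+O(1)$, with $c$ independent of $a$.

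Finally, $X\setminus D$ dominates no variety $V$ with $\kod(V)>0$. Otherwise a suitable translate of a subtorus would map generically finitely and dominantly to $V$, whereas a torus has logarithmic Kodaira dimension zero.

Thus part (a) of both theorems fails for $q=2m-\kappa+1$. The cases $n=1$ and $n=2$ show that part (b) is optimal for $\kappa\leq2$.
\end{example}

The second example explains why the conclusion of Theorem \ref{mthm2}(a) is stated in terms of heights.

\begin{example}
\label{dense}
Let $V\subset\mathbb{A}^2$ be the complement of the zero set of $u=1+x(x-1)y$. The forms
\[
\frac{dx\wedge dy}{u}=\frac{dx}{x(x-1)}\wedge\frac{du}{u},\qquad \frac{x\,dx\wedge dy}{u}=\frac{dx}{x-1}\wedge\frac{du}{u}
\]
are regular on $V$ and have logarithmic poles at infinity, so $\kod(V)\geq1$. Given an integer $x\geq2$, there are infinitely many powers $u$ of $2$ congruent to $1$ modulo the odd part of $x(x-1)$. Each gives an integral point of $V$ over $\mathbb{Z}[1/2]$, and together these points are Zariski dense. They lie on the curves where $x$ is constant, which are the fibres of the map defined by the two forms.
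\end{example}

\end{document}
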